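\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}\,}

\title{Optimal moduli of continuity for set-indexed processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider processes indexed by a totally bounded metric space, typically a collection of sets, under Kolmogorov's condition $\EE|X_U-X_V|^p\le d(U,V)^\kappa$. The main result is a continuity criterion expressed by a sequence of measures, one for each scale. When $\kappa<\max(p,1)$ the criterion is also necessary, so it describes every modulus of continuity that the condition implies. In that range, and for $0<\gamma<\kappa/p$, all such processes have a $\gamma$-H\"older modification if and only if the covering numbers satisfy $\int_0^1N(\eps)\,\eps^{\kappa-\gamma p-1}d\eps<\infty$. No doubling or other regularity of the index set is assumed.

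The proof rests on a maximal inequality which removes the logarithmic factor from the chaining bound of Talagrand and Kr\"atschmer--Urusov. As applications, we find the best local H\"older exponent at all points simultaneously, and we treat Vapnik--\v{C}ervonenkis classes and rectangles.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov's criterion deduces the regularity of sample paths from a bound on one moment of the increments,
\begin{equation}\label{K}
\EE\big[|X_U-X_V|^p\big]\le d(U,V)^\kappa\qquad\text{for all }U,V\in\A. \tag{K}
\end{equation}
When the index set $\A$ is an interval or a cube, the consequences of such bounds have long been known, together with examples showing their sharpness (see Hahn and Klass \cite{HK} and Ibragimov \cite{Ibr}). On a general metric space $(\A,d)$, the entropy method of Dudley \cite{Dud} was adapted to polynomial moments by Pisier \cite{Pis}, and majorizing measures by Talagrand \cite{Tal90} and Bednorz \cite{Bed06}. For $1\le p$ and $\kappa<p$, majorizing measures characterize the spaces on which \eqref{K} forces sample boundedness \cite{Bed10}. The modulus of continuity is harder to control. It involves all pairs of nearby points, and a net with $n$ points may contain far more than $n$ such pairs.

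This difficulty arises for processes indexed by sets, in the framework of Ivanoff and Merzbach \cite{IM}. Herbin and Richard \cite[Section 2.2]{HR} proved that \eqref{K} gives H\"older continuity of every order $\gamma<(\kappa-q)/p$. They assume that $d$ is contractive for the intersection, that $\A$ is approximated by finite subclasses with discretization exponent $q$, and that each set has few neighbours in these subclasses. Without the last hypothesis, their argument gives $(\kappa-2q)/p$.

Kr\"atschmer and Urusov \cite{KU} later reached every $\gamma<(\kappa-q)/p$ under the sole assumption $N(\eps)=O(\eps^{-q})$ on the covering numbers. They use a pair reduction lemma of Talagrand \cite[Lemma B.2.7]{Tal14}, which also underlies the formalized proof in \cite{DLMP}. That lemma enlarges distances by a logarithmic factor, and so their estimate at scale $\delta$ contains the term $N(\delta/4)\,[\log N(\delta/4)]^\kappa\,\delta^\kappa$ \cite[Lemma 1.1]{KU}. Cox and van Winden \cite{CvW} handle general moduli of continuity, on spaces that are also doubling. Even the collection of rectangles, with the measure of the symmetric difference as distance, is not doubling (Section \ref{sec:rect}).

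Moduli which depend on the pair $(U,V)$, and not only on its distance, were studied by Kwapie\'n and Rosi\'nski \cite{KR} and Bednorz \cite{Bed07}. For increments with exponential tails, they show that the optimal moduli are the \emph{minorizing metrics}, each built from one probability measure. For polynomial moments, the sufficient condition of \cite[Theorem 1]{Bed07} uses a moment of order larger than $p$, while the necessary condition of \cite[Theorem 2]{Bed07} uses a moment of order smaller than $p$. To our knowledge, the moduli implied by \eqref{K} itself have not been characterized.

\medskip

We give this characterization in Section \ref{sec:main}, for every totally bounded space and all $p,\kappa>0$ with $\kappa<\max(p,1)$. The single measure is replaced by a sequence $\mu=(\mu_j)_{j\ge0}$ of total mass at most one. For $p>1$, the associated modulus $\tau_\mu(U,V)$ is comparable to
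\[
\max_{W\in\{U,V\}}\Bigg(\sum_{j\,:\,2^{-j}<2d(U,V)}
\bigg(\frac{2^{-j\kappa}}{\mu_j(B(W,2^{-j}))}\bigg)^{\frac1{p-1}}\Bigg)^{\frac{p-1}{p}}.
\]
Theorem \ref{th:suff} states that $\tau_\mu$ is a modulus of continuity for every process satisfying \eqref{K}, whatever the values of $p$ and $\kappa$. Theorem \ref{th:char} states that, for $\kappa<\max(p,1)$, every function with this property dominates a multiple of some $\tau_\mu$. For $\kappa\ge\max(p,1)$ we prove sufficiency only, and the converse can fail (Remark \ref{rem:border}).

The main new ingredient is Lemma \ref{lem:pairs}: the largest increment over all close pairs of an $n$-point set obeys, up to a constant, the same $L^p$ bound as a maximum of $n$ increments. Its proof uses the clustering into dense and sparse parts known from the construction of graph spanners (Elkin and Peleg \cite{EP}, Thorup and Zwick \cite{TZ}). A similar balance between growing radii and growing masses appears in \cite{Bed07}. For the converse we combine duality with radial test functions, following \cite{Tal90,KR,Bed07}.

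\medskip

Section \ref{sec:entropy} turns these results into statements on covering numbers. We obtain an entropy bound for the modulus of continuity without the logarithmic factor, and an integral test which decides H\"older continuity at every exponent below $\kappa/p$, including the critical one. Section \ref{sec:local} is devoted to the local H\"older exponent, and Section \ref{sec:appl} to collections of sets. Two proofs are deferred to the appendices.

\section{H\"older continuity of a set-indexed process}\label{sec:main}

\subsection{Indexing collections and multiscale measures}

Throughout, $(\A,d)$ is a nonempty totally bounded metric space of diameter at most $1$. We have in mind a collection of subsets of a measure space, with $d_m(U,V)=m(U\bigtriangleup V)$ or the Hausdorff distance, but no set operation will be used. If $d$ is a pseudo-distance, we identify elements at distance zero. A larger diameter, or a constant factor in \eqref{K}, is removed by rescaling.

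Processes take their values in a separable Banach space with norm $|\cdot|$. The upper bounds use only completeness and the triangle inequality, so they hold equally in any complete separable metric space. We fix $p,\kappa>0$ and set
\[
b=\max(p,1),\qquad \|Y\|=\big(\EE|Y|^p\big)^{1/b},\qquad
p^*=\begin{cases}p/(p-1)&\text{if }p>1,\\ \infty&\text{if }p\le1.\end{cases}
\]
The functional $\|\cdot\|$ is subadditive for every $p$. Unless stated otherwise, constants depend only on $p$ and $\kappa$.

\medskip
\noindent{\bf Scales and covering numbers.}
Let $r_j=2^{-j}$ for $j\ge0$, and let $B(U,r)$ denote the closed ball. For $U\ne V$, the integer $n(U,V)\ge0$ is defined by
\[
r_{n(U,V)+1}<d(U,V)\le r_{n(U,V)}.
\]
For $\B\subseteq\A$, let $N(\B,\eps)$ be the least number of closed balls of radius $\eps$, centred in $\B$, which cover $\B$. We write $N(\eps)=N(\A,\eps)$. The upper box dimension is
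\[
\udim\B=\limsup_{\eps\to0}\frac{\log N(\B,\eps)}{\log(1/\eps)}.
\]

\begin{definition}\label{def:tau}
A \emph{multiscale measure} is a sequence $\mu=(\mu_j)_{j\ge0}$ of Borel measures on $\A$ whose mass $|\mu|=\sum_j\mu_j(\A)$ is finite. We set
\[
a_j(U)=\bigg(\frac{r_j^\kappa}{\mu_j(B(U,r_j))}\bigg)^{1/p}\in(0,\infty]
\]
and, for $U\neq V$,
\[
\tau_\mu(U,V)=\Big\|\big(a_j(U)\vee a_j(V)\big)_{j\ge n(U,V)}\Big\|_{\ell^{p^*}}.
\]
\end{definition}

Keeping only the first term shows that
\begin{equation}\label{eq:trivial}
|\mu|\le1\quad\Longrightarrow\quad\tau_\mu(U,V)\ge d(U,V)^{\kappa/p}.
\end{equation}

\begin{example}[Measures on nets]\label{ex:nets}
Let $n_0\ge0$ and let $(s_j)_{j\ge n_0}$ be positive numbers. For $j\ge n_0$, cover $\A$ by $N(r_j)$ balls of radius $r_j$, and let $\mu_j$ give mass $r_j^\kappa s_j^{-p}$ to each centre. Put $\mu_j=0$ for $j<n_0$. Then $a_j\le s_j$ for $j\ge n_0$. Hence, when $n(U,V)\ge n_0$,
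\[
\tau_\mu(U,V)\le\big\|(s_j)_{j\ge n(U,V)}\big\|_{\ell^{p^*}},
\qquad\text{while}\qquad
|\mu|=\sum_{j\ge n_0}N(r_j)\,r_j^\kappa\,s_j^{-p}.
\]
\end{example}

\subsection{Increments at a single scale}

Let $X$ satisfy \eqref{K}. For a finite set $F\subseteq\A$ and $r>0$, put
\[
\Delta(F,r)=\max\big\{|X_U-X_V|^p:\ U,V\in F,\ d(U,V)\le r\big\},
\]
with $\Delta(\emptyset,r)=0$. The maximum may involve about $(\#F)^2$ pairs, but its expectation is at most linear in $\#F$.

\begin{lemma}\label{lem:pairs}
With $C_0=6\cdot4^p\,5^\kappa$, we have $\EE\,\Delta(F,r)\le C_0\,r^\kappa\,\#F$.
\end{lemma}

\begin{proof}
We argue by induction on $\#F$, for all $r$ at once. The empty set is trivial, so let $F\ne\emptyset$. Put $L=2^{p+1}5^\kappa$ and
\[
F'=\big\{U\in F:\ \#(F\cap B(U,r))\ge L\big\}.
\]
Let $S$ be a maximal subset of $F'$ whose points are at mutual distances greater than $2r$. The balls $B(P,r)$, $P\in S$, are disjoint and each contains at least $L$ points of $F$. Thus $\#S\le\#F/L<\#F$. By maximality, each $U\in F'$ has a point $\sigma(U)\in S$ with $d(U,\sigma(U))\le2r$. Define
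\[
\Sigma_1=\sum_{U\in F\setminus F'}\ \sum_{V\in F\cap B(U,r)}|X_U-X_V|^p,
\qquad
\Sigma_2=\sum_{U\in F'}|X_U-X_{\sigma(U)}|^p.
\]
By \eqref{K}, $\EE\Sigma_1\le Lr^\kappa\#F$ and $\EE\Sigma_2\le(2r)^\kappa\#F$.

Let $U,V\in F$ with $d(U,V)\le r$. If one of them is outside $F'$, then $|X_U-X_V|^p\le\Sigma_1$. Otherwise $d(\sigma(U),\sigma(V))\le5r$, and so
\[
|X_U-X_V|\le2\Sigma_2^{1/p}+\Delta(S,5r)^{1/p}.
\]
Since $(x+y)^p\le2^p(x^p+y^p)$ for $x,y\ge0$, the two cases give
\[
\Delta(F,r)\le\Sigma_1+4^p\,\Sigma_2+2^p\,\Delta(S,5r).
\]
The induction hypothesis applies to $S$ and yields
\[
\EE\,\Delta(F,r)\le\Big(L+4^p2^\kappa+\frac{2^p5^\kappa}{L}\,C_0\Big)r^\kappa\,\#F.
\]
The last term in the bracket equals $C_0/2$, and $L+4^p2^\kappa\le3\cdot4^p5^\kappa=C_0/2$.
\end{proof}

Because the bound is linear in $\#F$, it extends to weighted points.

\begin{lemma}\label{lem:weights}
For every finite $F\subseteq\A$, every $w:F\to(0,\infty)$ and every $r>0$,
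\[
\EE\bigg[\max_{\substack{U,V\in F\\ d(U,V)\le r}}\big(w(U)\wedge w(V)\big)\,|X_U-X_V|^p\bigg]\le C_0\,r^\kappa\sum_{U\in F}w(U).
\]
\end{lemma}

\begin{proof}
Let $F_t=\{U\in F:w(U)\ge t\}$. Since $w(U)\wedge w(V)=\int_0^\infty\one_{\{U,V\in F_t\}}\,dt$, the maximum is at most $\int_0^\infty\Delta(F_t,r)\,dt$. Apply Lemma \ref{lem:pairs} and use $\int_0^\infty\#F_t\,dt=\sum_Fw$.
\end{proof}

\subsection{Kolmogorov's criterion}

\begin{theorem}\label{th:suff}
Let $p,\kappa>0$, let $X$ satisfy \eqref{K} and let $\mu$ be a multiscale measure. There exist a modification $\widetilde X$ of $X$ and a random variable $Z\ge0$ such that
\[
\EE[Z^p]\le C_1|\mu|,\qquad C_1=24\cdot20^p\,50^\kappa,
\]
and, with probability one, for all $U\ne V$ with $\tau_\mu(U,V)<\infty$,
\[
|\widetilde X_U-\widetilde X_V|\le Z\,\tau_\mu(U,V).
\]
If $X$ has continuous paths, one can take $\widetilde X=X$.
\end{theorem}

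\begin{proof}
We first build a net adapted to each $\mu_j$. Let $w_j(U)=\mu_j(B(U,r_j))$. Call a point \emph{eligible} if its weight $w_j$ is positive and it lies at distance greater than $2r_j$ from all points selected so far. As long as there are eligible points, select one whose weight is at least half the supremum of their weights. By total boundedness the procedure stops, with a finite set $S_j$. The balls $B(P,r_j)$, $P\in S_j$, are disjoint, so
\begin{equation}\label{eq:mass}
\sum_{P\in S_j}w_j(P)\le\mu_j(\A).
\end{equation}
If $w_j(U)>0$, let $\pi_jU$ be the first selected point within distance $2r_j$ of $U$. When it was selected, $U$ was still eligible. Therefore
\begin{equation}\label{eq:proj}
d(U,\pi_jU)\le2r_j\qquad\text{and}\qquad w_j(\pi_jU)\ge\tfrac12\,w_j(U).
\end{equation}

On $F_j=S_j\cup S_{j+1}$, consider the weight $v_j=w_j\one_{S_j}+w_{j+1}\one_{S_{j+1}}$. Define $Z_j\ge0$ by
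\[
Z_j^p=r_j^{-\kappa}\max_{\substack{P,Q\in F_j\\ d(P,Q)\le5r_j}}\big(v_j(P)\wedge v_j(Q)\big)\,|X_P-X_Q|^p,
\]
an empty maximum being zero, and let $Z_*=(\sum_jZ_j^p)^{1/p}$. Lemma \ref{lem:weights} and \eqref{eq:mass} give
\[
\EE[Z_*^p]\le5^\kappa C_0\sum_{j\ge0}\big(\mu_j(\A)+\mu_{j+1}(\A)\big)\le2\cdot5^\kappa C_0\,|\mu|.
\]

Put $c_0=2^{(1+\kappa)/p}$. By \eqref{eq:proj},
\[
\frac{r_j^\kappa}{v_j(\pi_jU)}\le c_0^p\,a_j(U)^p,\qquad
\frac{r_j^\kappa}{v_j(\pi_{j+1}U)}\le c_0^p\,a_{j+1}(U)^p.
\]
Moreover $d(\pi_jU,\pi_{j+1}U)\le3r_j$, and $d(\pi_nU,\pi_nV)\le5r_n$ for $n=n(U,V)$. Hence, whenever the $a$'s involved are finite,
\begin{align}
|X_{\pi_jU}-X_{\pi_{j+1}U}|&\le c_0\,Z_j\,\big(a_j(U)+a_{j+1}(U)\big),\label{eq:vert}\\
|X_{\pi_nU}-X_{\pi_nV}|&\le c_0\,Z_n\,\big(a_n(U)\vee a_n(V)\big).\label{eq:horiz}
\end{align}
We also have, for every nonnegative sequence $(s_j)$,
\begin{equation}\label{eq:holder}
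\sum_{j\ge n}Z_js_j\le Z_*\,\big\|(s_j)_{j\ge n}\big\|_{\ell^{p^*}}.
\end{equation}
This is H\"older's inequality if $p>1$, and follows from $\sum_jZ_j\le Z_*$ if $p\le1$.

Say that $U$ is \emph{regular} if some tail of $(a_j(U))_j$ has finite $\ell^{p^*}$ norm. On the event $\{Z_*<\infty\}$, \eqref{eq:vert} and \eqref{eq:holder} show that $(X_{\pi_jU})_j$ is a Cauchy sequence for every regular $U$. Let $\widetilde X_U$ be its limit. If $U$ is not regular, or if $Z_*=\infty$, let $\widetilde X_U=X_U$. By \eqref{K} and \eqref{eq:proj}, $X_{\pi_jU}\to X_U$ in probability for regular $U$, so $\widetilde X$ is a modification of $X$. If $X$ is continuous, then $\widetilde X=X$.

Finally, suppose $\tau_\mu(U,V)<\infty$, so that $U$ and $V$ are regular, and let $n=n(U,V)$. Add \eqref{eq:horiz} to the inequalities \eqref{eq:vert} for $j\ge n$, written for $U$ and for $V$. With \eqref{eq:holder}, we get on $\{Z_*<\infty\}$
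\[
|\widetilde X_U-\widetilde X_V|\le5c_0\,Z_*\,\tau_\mu(U,V).
\]
The variable $Z=5c_0Z_*$ has the stated moment bound.
\end{proof}

\subsection{Necessity of the criterion}

A \emph{modulus} is any symmetric function $\phi$ of pairs of distinct elements of $\A$, with values in $(0,\infty]$ and not identically infinite. We set
\[
[f]_\phi=\sup_{U\ne V}\frac{|f(U)-f(V)|}{\phi(U,V)},\qquad
\Gamma(\phi)=\inf_{|\mu|\le1}\ \sup_{U\ne V}\frac{\tau_\mu(U,V)}{\phi(U,V)},
\]
where both suprema are restricted to the pairs with $\phi(U,V)<\infty$. By \eqref{eq:trivial}, $\Gamma(\phi)>0$. The next result shows that $\Gamma(\phi)$ is, up to constants, the largest size of $[X]_\phi$ allowed by \eqref{K}.

\begin{theorem}\label{th:char}
Assume that $\kappa<\max(p,1)$ and let $\phi$ be a modulus.
\begin{enumerate}[(i)]
\item If $\Gamma(\phi)<\infty$, every process satisfying \eqref{K} has a modification $\widetilde X$ with $[\widetilde X]_\phi\le Z$ a.s., where $\EE[Z^p]\le2C_1\Gamma(\phi)^p$.
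\item For $0<R<\Gamma(\phi)$, there exist a real process $X$ satisfying \eqref{K} and a random pair $(U^*,V^*)$, taking finitely many values, such that
\[
|X_{U^*}-X_{V^*}|=c_*R\,\phi(U^*,V^*)<\infty\quad\text{a.s.}
\]
The constant $c_*>0$ depends only on $p$ and $\kappa$.
\item If $\Gamma(\phi)=\infty$, there is a real process satisfying \eqref{K} such that every modification $\widetilde X$ has $[\widetilde X]_\phi=\infty$ a.s. A single process can be chosen for countably many such moduli.
\end{enumerate}
In particular, every process satisfying \eqref{K} has a modification with $[\widetilde X]_\phi<\infty$ a.s.\ if and only if $\tau_\mu\le R\phi$ for some $R<\infty$ and some $\mu$ with $|\mu|\le1$.
\end{theorem}

\begin{proof}
Assertion (i) is Theorem \ref{th:suff} for a nearly optimal $\mu$. Assertion (iii) is deduced from (ii) in Appendix \ref{app:sum}. Let us prove (ii).

For each $j\ge0$, fix a finite set $T_j$ such that every element of $\A$ is within $r_j/2$ of $T_j$. Let $\mathcal M$ be the set of multiscale measures with $|\mu|\le1$ and $\mu_j$ carried by $T_j$ for all $j$. It is compact for the convergence of the coordinates $\mu_j(\{P\})$.

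A \emph{test} is a triple $\xi=(U,V,c)$ such that $\phi(U,V)<\infty$ and $c=(c_j)_{j\ge0}$ is a finitely supported nonnegative sequence with
\[
c_j=0\quad\text{for }j<n(U,V),\qquad\sum_jc_j=\phi(U,V).
\]
It defines a continuous linear function of $\mu\in\mathcal M$,
\[
\ell_\xi(\mu)=\sum_jc_j^p\,r_j^{-\kappa}\,\mu_j(B(U,r_j))=\sum_j\Big(\frac{c_j}{a_j(U)}\Big)^p.
\]

Put $\eps=(2/R)^p$. We claim that no $\mu\in\mathcal M$ satisfies $\ell_\xi(\mu)\ge\eps$ for all tests $\xi$. Suppose that $\mu$ does. Fix a pair with $\phi=\phi(U,V)<\infty$, and let $n=n(U,V)$. The tests with one nonzero coefficient give $a_j(U)\le R\phi/2$ for all $j\ge n$. If $p>1$, take also
\[
c_j=\phi\,\frac{a_j(U)^{p^*}}{\Sigma}\quad(n\le j\le J),\qquad\text{where}\quad\Sigma=\sum_{j=n}^Ja_j(U)^{p^*}.
\]
Since $(p^*-1)p=p^*$, this test gives $\phi^p\,\Sigma^{1-p}\ge\eps$, that is $\Sigma^{1/p^*}\le R\phi/2$. Letting $J\to\infty$, we find in all cases that $\|(a_j(U))_{j\ge n}\|_{\ell^{p^*}}\le R\phi/2$. The same holds for $V$. Hence $\tau_\mu\le R\phi$, which contradicts $R<\Gamma(\phi)$.

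The open sets $\{\ell_\xi<\eps\}$ thus cover $\mathcal M$, and finitely many of them suffice, say those of $\xi_1,\dots,\xi_m$. These tests involve only scales $j\le J$, for some $J$. Let $\delta_{j,P}\in\mathcal M$ be the unit mass at $P\in T_j$ and at scale $j$. Every convex combination $\mu$ of the $\delta_{j,P}$ with $j\le J$ satisfies $\min_i\ell_{\xi_i}(\mu)<\eps$. By von Neumann's minimax theorem, there is a probability vector $(\lambda_i)$ such that
\[
\sum_i\lambda_i\,\ell_{\xi_i}(\delta_{j,P})\le\eps\qquad\text{for all }j\le J\text{ and }P\in T_j.
\]
The same inequality is trivial for $j>J$. Let $(U^*,V^*,c)$ be a random test, equal to $\xi_i$ with probability $\lambda_i$. We have shown that $\EE[c_j^p\one_{\{d(P,U^*)\le r_j\}}]\le\eps r_j^\kappa$ for $P\in T_j$. By the choice of $T_j$,
\begin{equation}\label{eq:spread}
\EE\big[c_j^p\,\one_{\{d(P,U^*)\le r_j/2\}}\big]\le\eps\,r_j^\kappa\qquad\text{for all }P\in\A\text{ and }j\ge0.
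\end{equation}

Let $\zeta$ be uniform on $(0,1)$ and independent of the test. For $x\ge0$, set
\[
\psi(x)=(1-x)_+\quad\text{if }p>1,\qquad\psi(x)=\one_{\{x\le\zeta\}}\quad\text{if }p\le1.
\]
In both cases $\psi(0)=1$, $\psi$ vanishes on $[1,\infty)$, and $\EE|\psi(x)-\psi(y)|^p\le(1\wedge|x-y|)^b$. Define
\[
Y_P=\sum_{j}Y^j_P,\qquad Y^j_P=c_j\,\psi\big(2d(P,U^*)/r_j\big).
\]
If $c_j\neq0$, then $j\ge n(U^*,V^*)$, and so $d(U^*,V^*)>r_j/2$. Therefore
\[
Y_{U^*}-Y_{V^*}=\sum_jc_j=\phi(U^*,V^*).
\]

Now fix $P\ne Q$ and let $\delta=d(P,Q)$. The difference $Y^j_P-Y^j_Q$ vanishes unless $P$ or $Q$ is within $r_j/2$ of $U^*$. Conditioning on the test and using \eqref{eq:spread}, we get
\[
\EE|Y^j_P-Y^j_Q|^p\le2\eps\,r_j^\kappa\,\big(1\wedge(2\delta/r_j)\big)^b.
\]
Put $\theta=\kappa/b$, which lies in $(0,1)$ by assumption. Splitting the sum according to whether $r_j\le2\delta$ or not,
\begin{align*}
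\|Y_P-Y_Q\|&\le(2\eps)^{1/b}\sum_jr_j^\theta\,\big(1\wedge(2\delta/r_j)\big)\\
&\le(2\eps)^{1/b}\,(2\delta)^\theta\Big(\frac1{1-2^{-\theta}}+\frac1{1-2^{\theta-1}}\Big).
\end{align*}
Thus $\EE|Y_P-Y_Q|^p\le C_2\,\eps\,\delta^\kappa$, where $C_2$ depends only on $p$ and $\kappa$. The process $X=(C_2\eps)^{-1/p}\,Y$ has the required properties, with $c_*=C_2^{-1/p}/2$.
\end{proof}

\section{Entropy conditions}\label{sec:entropy}

For a process $X$, we write $\omega_X(\delta)=\sup_{d(U,V)\le\delta}|X_U-X_V|$. It is a random variable when $X$ is continuous, because $\A$ is separable.

\subsection{The modulus of continuity at a given scale}

\begin{corollary}\label{cor:dudley}
Let $p,\kappa>0$ and
\[
J(\delta)=\int_0^\delta\big(N(\eps)\,\eps^\kappa\big)^{1/b}\,\frac{d\eps}{\eps}.
\]
If $J(1)<\infty$, every process satisfying \eqref{K} has a uniformly continuous modification $\widetilde X$, and
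\[
\|\omega_{\widetilde X}(\delta)\|\le C\,J(\delta),\qquad0<\delta\le1.
\]
\end{corollary}

\begin{proof}
Let $e_j=(N(r_j)r_j^\kappa)^{1/b}$ and $E_n=\sum_{j\ge n}e_j$. Comparing $e_j$ with the integral over $[r_{j+2},r_{j+1}]$ gives $E_n\le CJ(r_{n+1})$.

We use Example \ref{ex:nets}, first with $n_0=0$. If $p>1$, take $s_j=e_j^{1/p^*}$. If $p\le1$, take $s_j$ decreasing to $0$ so slowly that $\sum_je_js_j^{-p}<\infty$. In both cases $|\mu|<\infty$ and $\|(s_j)_{j\ge n}\|_{\ell^{p^*}}\to0$. Theorem \ref{th:suff} provides a uniformly continuous modification $\widetilde X$.

Next let $r_{n+1}<\delta\le r_n$ and take $n_0=n$, with $s_j=e_j^{1/p^*}$ for every $p$ (so $s_j=1$ if $p\le1$). Then $|\mu|=E_n$, and $\tau_\mu(U,V)^p\le E_n^{b-1}$ when $d(U,V)\le\delta$. The last assertion of Theorem \ref{th:suff}, applied to $\widetilde X$, gives $\EE[\omega_{\widetilde X}(\delta)^p]\le C_1E_n^b$.
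\end{proof}

\begin{remark}\label{rem:KU}
For $p\ge1$ and $\kappa=p$, the bound reads $\|\omega_{\widetilde X}(\delta)\|_{L^p}\le C\int_0^\delta N(\eps)^{1/p}d\eps$. If $N(\eps)\le M\eps^{-q}$ on $(0,1]$ with $q<\kappa$, we obtain for every $p>0$
\begin{equation}\label{eq:power}
\EE\big[\omega_{\widetilde X}(\delta)^p\big]\le C(p,\kappa,q)\,M\,\delta^{\kappa-q}.
\end{equation}
Under the same hypothesis, \cite[Lemma 1.1]{KU} gives the order $\delta^{\kappa-q}\log^\kappa(1/\delta)$.
\end{remark}

\subsection{An integral test}

We consider measurable functions $h:(0,1]\to(0,\infty)$ for which there exist $\Lambda\ge1$ and $0<\gamma_1\le\gamma_2<\kappa/p$ such that
\begin{equation}\label{eq:h}
\Lambda^{-1}\lambda^{\gamma_2}\le\frac{h(\lambda r)}{h(r)}\le\Lambda\,\lambda^{\gamma_1},\qquad\lambda,r\in(0,1].
\end{equation}
Examples are $h(r)=r^\gamma\log^s(e/r)$ with $0<\gamma<\kappa/p$ and $s\in\R$. In this subsection, constants may also depend on $\Lambda,\gamma_1,\gamma_2$. Put
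\[
I_h=\int_0^1N(\eps)\,\frac{\eps^\kappa}{h(\eps)^p}\,\frac{d\eps}{\eps},\qquad t_j=\frac{r_j^\kappa}{h(r_j)^p}.
\]
Since $N$ is monotone and $h$ varies by a bounded factor on each interval $[r_{j+1},r_j]$, the integral $I_h$ is comparable to $\sum_jN(r_j)t_j$. The following lemma, proved in Appendix \ref{app:nets}, shows that for the modulus $h\circ d$, measures on nets do as well as arbitrary ones.

\begin{lemma}\label{lem:nets}
Let $h$ satisfy \eqref{eq:h} and let $\B\subseteq\A$ be nonempty. Suppose that $|\mu|\le1$ and that $\tau_\mu(U,V)\le R\,h(d(U,V))$ for some $R<\infty$ and all distinct $U,V\in\B$. Then $\sum_jN(\B,r_j)\,t_j<\infty$.
\end{lemma}

\begin{theorem}\label{th:test}
Let $h$ satisfy \eqref{eq:h}.
\begin{enumerate}[(i)]
\item If $I_h<\infty$, every process satisfying \eqref{K} has a continuous modification $\widetilde X$ such that
\[
\EE\bigg[\sup_{U\ne V}\frac{|\widetilde X_U-\widetilde X_V|^p}{h(d(U,V))^p}\bigg]\le C\,I_h,
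\]
and $\omega_{\widetilde X}(\delta)=o(h(\delta))$ a.s.\ as $\delta\to0$.
\item If $I_h=\infty$ and $\kappa<\max(p,1)$, there is a real process satisfying \eqref{K} for which this supremum is a.s.\ infinite, whatever the modification.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In Example \ref{ex:nets}, take $n_0=0$ and $s_j=h(r_j)$. Then $|\mu|=\sum_jN(r_j)t_j\le CI_h$. By \eqref{eq:h}, $s_j\le\Lambda2^{-(j-n)\gamma_1}s_n$ for $j\ge n$, so that $\tau_\mu\le C\,h\circ d$. Theorem \ref{th:suff} gives the modification and the moment bound.

Now take $s_j=\eta_jh(r_j)$, where $\eta_j$ decreases to $0$ so slowly that $\sum_jN(r_j)t_j\eta_j^{-p}$ converges. Then $\tau_\mu(U,V)\le C\,\eta_{n(U,V)}\,h(d(U,V))$. Theorem \ref{th:suff}, applied to the continuous process $\widetilde X$, gives $\omega_{\widetilde X}(\delta)=o(h(\delta))$.

(ii) Lemma \ref{lem:nets} with $\B=\A$ shows that $\Gamma(h\circ d)=\infty$. Apply Theorem \ref{th:char}(iii).
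\end{proof}

\begin{corollary}\label{cor:holder}
Let $\kappa<\max(p,1)$ and $0<\gamma<\kappa/p$. Every process satisfying \eqref{K} has a $\gamma$-H\"older modification if and only if
\[
\int_0^1N(\eps)\,\eps^{\kappa-\gamma p-1}\,d\eps<\infty.
\]
This holds for $\gamma<(\kappa-\udim\A)/p$ and fails for $\gamma>(\kappa-\udim\A)/p$.
\end{corollary}

Both behaviours are possible at the critical exponent. If $N(\eps)$ is of the order of $\eps^{-q}\log^{-s}(e/\eps)$ with $0<q<\kappa$, the exponent $(\kappa-q)/p$ is guaranteed exactly when $s>1$.

\begin{remark}\label{rem:border}
The restriction on $\kappa$ cannot be dropped from the converse statements. Let $\A=[0,1]$ and $\kappa=p>1$. The piecewise linear interpolation $X^n$ of $X$ at the points $i2^{-n}$ satisfies $\EE\int_0^1|\dot X^n_t|^pdt\le1$. By H\"older's inequality and Fatou's lemma, the continuous modification of $X$ is H\"older of order $1-1/p$. Yet $I_h=\infty$ for $h(r)=r^{1-1/p}$, and so $\Gamma(h\circ d)=\infty$ by Lemma \ref{lem:nets}.
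\end{remark}

\section{Almost sure values for the local H\"older exponent}\label{sec:local}

As in \cite{HR}, the \emph{local H\"older exponent} $\widetilde\alpha_f(U_0)$ is the supremum of the $\gamma$ such that $f$ is $\gamma$-H\"older on some neighbourhood of $U_0$. In \cite{HR}, it is estimated for Gaussian processes, uniformly in $U_0$. Under \eqref{K} alone, it is governed by the local dimension
\[
q(U_0)=\inf_{\rho>0}\udim B(U_0,\rho).
\]

\begin{theorem}\label{th:local}
Assume that $\udim\A<\kappa$. Every continuous process $X$ satisfying \eqref{K} is such that, with probability one,
\[
\forall U_0\in\A,\qquad\widetilde\alpha_X(U_0)\ge\frac{\kappa-q(U_0)}{p}.
\]
If $\kappa<\max(p,1)$, there is a continuous real process satisfying \eqref{K} for which, with probability one, equality holds at every non-isolated $U_0$.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be a countable base of nonempty open subsets of $\A$. The upper box dimension is monotone, so $q(U_0)$ is the infimum of $\udim O$ over the sets $O\in\mathcal O$ containing $U_0$.

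Let $O\in\mathcal O$ and let $\gamma$ be a rational with $0<\gamma<(\kappa-\udim O)/p$. By Theorem \ref{th:test}(i) applied to the space $O$, the restriction of $X$ to $O$ has a $\gamma$-H\"older modification. The two are continuous, hence indistinguishable. Intersecting countably many almost sure events gives the lower bound.

For the second assertion, consider the pairs $(O,\gamma)$ where $O\in\mathcal O$ is infinite and $\gamma\ne\kappa/p$ is a rational larger than $(\kappa-\udim O)/p$. Let $\phi_{O,\gamma}$ equal $d^\gamma$ on pairs of elements of $O$, and $\infty$ elsewhere. Then $\Gamma(\phi_{O,\gamma})=\infty$. For $\gamma<\kappa/p$, this follows from Lemma \ref{lem:nets}, because $\sum_jN(O,r_j)r_j^{\kappa-\gamma p}$ diverges. For $\gamma>\kappa/p$, it follows from \eqref{eq:trivial}, because $O$ contains distinct points at arbitrarily small distance.

Take the process given by Theorem \ref{th:char}(iii) for this countable family, and let $X$ be its continuous modification (Corollary \ref{cor:dudley}). Almost surely, there is no pair $(O,\gamma)$ in the family such that $X$ is $\gamma$-H\"older on $O$. Let $U_0$ be non-isolated, and let $\gamma\neq\kappa/p$ be a rational larger than $(\kappa-q(U_0))/p$. Then $(O,\gamma)$ belongs to the family for every $O\in\mathcal O$ containing $U_0$. Hence $\widetilde\alpha_X(U_0)\le\gamma$.
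\end{proof}

\section{Application: regularity on collections of sets}\label{sec:appl}

\subsection{Collections with a discretization exponent}

In \cite{HR}, the collection $\A$ has finite subclasses $\A_n$, whose cardinalities $k_n$ increase to infinity and satisfy $\sum_nk_{n+1}k_n^{-1-\eta}<\infty$ for all $\eta>0$. Condition (H1) of that paper makes $\A_n$ a net of radius $M_1k_n^{-1/q}$. Fix $\eta>0$. If $M_1k_{n+1}^{-1/q}\le\eps<M_1k_n^{-1/q}$ and $n$ is large, then
\[
N(\eps)\le k_{n+1}\le k_n^{1+\eta}\le(M_1/\eps)^{q(1+\eta)}.
\]
Thus $\udim\A\le q$.

Suppose that $\EE|X_U-X_V|^\alpha\le K\,d(U,V)^{q+\beta}$. Theorem \ref{th:test}(i), with $p=\alpha$ and $\kappa=q+\beta$, gives a modification with $\omega_{\widetilde X}(\delta)=o(\delta^\gamma)$ a.s.\ for every $\gamma<\beta/\alpha$. This is the conclusion of the criterion in \cite{HR}, without contractivity and without the neighbour condition (H2), and it can also be derived from \cite{KU}. When $q+\beta<\max(\alpha,1)$, Corollary \ref{cor:holder} adds that the exact threshold is $(q+\beta-\udim\A)/\alpha$ and decides whether it is attained.

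\subsection{Vapnik--\v{C}ervonenkis classes and rectangles}\label{sec:rect}

Let $m$ be a probability measure and let $\A$ be a class of measurable sets of Vapnik--\v{C}ervonenkis dimension $v\ge1$, with the distance $d_m$. Haussler \cite{Hau} proved that an $\eps$-separated family in $\A$ has at most $e(v+1)(2e/\eps)^v$ members, for $0<\eps\le1$. The same bound therefore holds for $N(\eps)$, and \eqref{eq:power} and Theorem \ref{th:test}(i) give the following.

\begin{corollary}
Let $\kappa>v$ and suppose that $\EE|X_U-X_V|^p\le m(U\bigtriangleup V)^\kappa$ on $\A$. Then $X$ has a continuous modification with
\[
\EE\big[\omega_{\widetilde X}(\delta)^p\big]\le C(p,\kappa,v)\,\delta^{\kappa-v},\qquad0<\delta\le1.
\]
Moreover, $\omega_{\widetilde X}(\delta)=o\big(\delta^{(\kappa-v)/p}\log^s(e/\delta)\big)$ a.s.\ for every $s>1/p$.
\end{corollary}

Consider now the rectangles $\A=\{[0,t]:t\in[0,1]^k\}$, with $k\ge2$ and $m$ the Lebesgue measure. We have $d_m([0,u],[0,t])\le\sum_i|u_i-t_i|$. On $[1/2,1]^k$ we also have $d_m([0,u],[0,t])\ge2^{1-k}\max_i|u_i-t_i|$. Hence $N(\eps)$ is of the order of $\eps^{-k}$.

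This space is not doubling. Indeed, the $n+1$ rectangles
\[
[0,2^{-i}]\times[0,2^{i-n}]\times[0,1]^{k-2},\qquad0\le i\le n,
\]
have all their mutual distances in $[2^{-n},2^{-n+1}]$. Theorem \ref{th:test} nevertheless applies.

\begin{corollary}
On the rectangles of $[0,1]^k$, let $k<\kappa<p$ and
\[
h(r)=r^{(\kappa-k)/p}\log^s(e/r).
\]
Every process satisfying \eqref{K} has a modification with $[\widetilde X]_{h\circ d_m}<\infty$ a.s.\ if and only if $s>1/p$.
\end{corollary}

For comparison, summing the estimate of \cite[Lemma 1.1]{KU} over dyadic scales requires $s>(1+\kappa)/p$.

\appendix

\section{Proof of Theorem \ref{th:char}(iii)}\label{app:sum}

Let $\phi_1,\phi_2,\dots$ be moduli, not necessarily distinct, with $\Gamma(\phi_i)=\infty$. Choose a sequence $(i_k)_{k\ge1}$ in which every index occurs infinitely often, and put $u_k=2^{-kb/p}$. By Theorem \ref{th:char}(ii), there are real processes $X^k$ satisfying \eqref{K} and finitely valued random pairs $(U_k,V_k)$ such that
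\[
u_k\,|X^k_{U_k}-X^k_{V_k}|=k^2\,\phi_{i_k}(U_k,V_k)<\infty\quad\text{a.s.}
\]
We realize the triples $(X^k,U_k,V_k)$ independently. Let $(\zeta_k)$ be independent uniform variables on $[0,1]$, independent of these triples. Fix $U_0\in\A$ and set
\[
X_U=\sum_{k\ge1}u_k\,\zeta_k\,(X^k_U-X^k_{U_0}).
\]
The $k$-th term has $\|\cdot\|\le u_k^{p/b}=2^{-k}$. For each $U$, the series therefore converges absolutely a.s., and we put $X_U=0$ where it does not. In the same way,
\[
\|X_U-X_V\|\le\sum_{k\ge1}2^{-k}\,d(U,V)^{\kappa/b}=d(U,V)^{\kappa/b},
\]
so $X$ satisfies \eqref{K}.

Almost surely, $X_{U_k}-X_{V_k}=G_k+\zeta_kH_k$, where $H_k=u_k(X^k_{U_k}-X^k_{V_k})$ and $G_k$ collects the other terms. The variable $\zeta_k$ is independent of $(G_k,H_k,U_k,V_k)$. The set of $z\in\R$ with $|G_k+zH_k|<|H_k|/k$ is an interval of length $2/k$. Hence
\[
\PP\big(|X_{U_k}-X_{V_k}|<k\,\phi_{i_k}(U_k,V_k)\big)\le2/k.
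\]
Let $\mathcal D$ be the countable set of all possible values of the pairs $(U_k,V_k)$. Let $W_i$ be the supremum defining $[X]_{\phi_i}$, restricted to $\mathcal D$. Then $\PP(W_i<k)\le2/k$ for infinitely many $k$, so $W_i=\infty$ a.s. Since $\mathcal D$ is countable, the same is true for every modification of $X$. \qed

\section{Proof of Lemma \ref{lem:nets}}\label{app:nets}

Choose $S_0\subseteq S_1\subseteq\cdots\subseteq\B$ such that $S_j$ is a maximal subset of $\B$ with mutual distances greater than $r_j$. Then $N(\B,r_j)\le\#S_j$, and $\#S_0=1$ because the diameter is at most $1$. Put $D_j=S_{j+1}\setminus S_j$.

Let $U\in D_j$. By maximality, some $V\in S_j$ satisfies $d(U,V)\le r_j$. As $U$ and $V$ are distinct points of $S_{j+1}$, we also have $d(U,V)>r_{j+1}$. Thus $n(U,V)=j$, and
\[
a_{j+2}(U)\le\tau_\mu(U,V)\le R\,h(d(U,V))\le\Lambda R\,h(r_j).
\]
This means that
\[
\mu_{j+2}(B(U,r_{j+2}))\ge4^{-\kappa}(\Lambda R)^{-p}\,t_j.
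\]
The balls $B(U,r_{j+2})$, $U\in D_j$, are disjoint. Summing over $U$ and $j$,
\[
\sum_{j\ge0}t_j\,\#D_j\le4^\kappa(\Lambda R)^p\,|\mu|<\infty.
\]
By \eqref{eq:h}, $t_j\le\Lambda^p\,2^{-(j-i)(\kappa-\gamma_2p)}\,t_i$ for $j\ge i$. Since $\kappa>\gamma_2p$, it follows that $\sum_{j\ge i}t_j\le Ct_i$, with $C$ independent of $i$. Using $\#S_j=1+\sum_{i<j}\#D_i$, we conclude that
\[
\sum_{j\ge0}N(\B,r_j)\,t_j\le\sum_{j\ge0}t_j+\sum_{i\ge0}\#D_i\sum_{j>i}t_j\le Ct_0+C\sum_{i\ge0}t_i\,\#D_i<\infty.
\]
\qed

\end{document}
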